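\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}_E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Va}{V_{appr}}
\newcommand{\ka}{\kappa}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp monochromatic reconstruction]{Sharp monochromatic reconstruction of non-smooth multi-channel potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct a matrix potential $V$ on $\R^d$, $d\ge2$, from its scattering amplitude at one energy $E$. The algorithm is globally Lipschitz stable, needs no smoothness, and works once $\sqrt E$ exceeds a constant times the size of $V$. It returns the low-frequency part of $V$ with an error equal to $O(E^{-1/2})$ times the high-frequency part. In the plane the uniform error is $O(E^{-s/2})$ for decaying potentials of class $C^s$, $s>0$, and $o(E^{-(m-2)/2})$ for $V\in W^{m,1}$, $m\ge2$. These exponents, the Lipschitz constant and the energy threshold are optimal. For the Dirichlet-to-Neumann map in the plane we obtain stability uniformly in the distance from $E$ to the Dirichlet spectrum, and we disprove a high-energy conjecture of Novikov and Santacesaria.
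\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{equa}
-\Delta\psi+V(x)\psi=E\psi,\qquad x\in\R^d,\quad d\ge2,\quad E>0,
\end{equation}
in which $V$ takes values in the complex $n\times n$ matrices and decays at infinity. Our main interest is $d=2$, the multi-channel equation studied in \cite{NS}.

Suppose first that $d=2$, that $V$ vanishes outside a bounded domain $D$ with $C^2$ boundary, and that
\begin{equation}\label{direig}
E\text{ is a Dirichlet eigenvalue of neither }-\Delta+V\text{ nor }-\Delta\text{ in }D.
\end{equation}
The Dirichlet-to-Neumann map $\Phi(E)$ sends the boundary value of a solution of \eqref{equa} in $D$ to its outer normal derivative. We write $\Phi_0(E)$ for the map of the zero potential.

\begin{prob}
Recover $V$ in $D$ from $\Phi(E)$.
\end{prob}

On the whole space, put $R=(-\Delta-E-i0)^{-1}$. The scattering solutions and the scattering amplitude are given, for $k^2=l^2=E$, by
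\begin{equation}\label{deff}
\psi^+=e^{ikx}I-RV\psi^+,\qquad f(k,l)=(2\pi)^{-d}\int e^{-ilx}V(x)\psi^+(x,k)\,dx .
\end{equation}

\begin{prob}
Recover $V$ in $\R^d$ from $f$.
\end{prob}

For $d=2$, Novikov and Santacesaria \cite[Theorems 6.1, 6.2]{NS} solved both problems approximately, with Lipschitz stability and uniform error $O(E^{-(m-2)/2})$. They assume that $m\ge3$ and that $\langle x\rangle^\varepsilon\partial^\alpha V\in L^1$ for $|\alpha|\le m$ and some $\varepsilon>0$. Their energy threshold depends on $n$ and on a norm involving all these derivatives. The method extends the scalar Riemann--Hilbert approach of \cite{N2,N3}. For smooth scalar potentials, Novikov obtained the error $O(E^{-(m-3-\varepsilon)/2})$ when $d=3$ \cite{N4}. For compactly supported $V\in W^{m,1}$, $m>d\ge2$, his iterative method \cite{N5} gives errors $O(E^{-\alpha_j})$ with $\alpha_j\uparrow(m-d)/(2d)$; see also \cite[Section 2]{AHN} and the computations in \cite{BCR}.

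There are also stability estimates without a reconstruction. H\"older-logarithmic ones in the plane are in \cite{S}, and the linearised problem is analysed in \cite{KSZ}. Recently Liimatainen, Salo and Trad \cite{LST} proved Lipschitz stability for bounded potentials on a cube whose difference is a trigonometric polynomial of degree at most $cE^{1/d}$.

Our purpose is to show that the non-linear problem can be solved as accurately as its linearisation, without any smoothness of $V$. Let $V_\chi$ be the low-pass part of $V$; for $d=2,3$ it may contain all frequencies $|p|<2\sqrt E$. From data with error $\delta$ in $L^2$ we construct $\Va$ such that
\begin{equation}\label{main}
\|\Va-V_\chi\|_E\le C\frac{M}{\sqrt E}\|V-V_\chi\|_E+CE^{d/4}\delta
\qquad\text{if }\|V\|_\A\le M\le c_0\sqrt E .
\end{equation}
Here $\|\cdot\|_E$ is an $L^2$ norm with an explicit weight in frequency, and $\|\cdot\|_\A$ measures only the size of $V$. The constants do not depend on $n$. We obtain the following results in Section \ref{secmain}.
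\begin{itemize}
\item For $V\in W^{m,1}(\R^d)$, $m\ge d$, the uniform error is $o(E^{-(m-d)/2})$, and the non-linear part of the error is $O(E^{-(m-d+1)/2})$. No weight is needed. For $d=2$ this contains the estimate of \cite{NS}, and for $d\ge3$ it improves the exponents of \cite{N4,N5}.
\item For decaying $V\in C^s$, $s>0$, and $d\le4$, the uniform error is $O(E^{-s/2})$. For a general $V\in C^m_0(\R^2)$ this replaces $E^{-(m-2)/2}$ by $E^{-m/2}$.
\item For discontinuous potentials $\Va\to V$ in $L^2$. The error is $O(E^{-1/4})$ for bounded $V\in BV(\R^2)$.
\item For Problem 1 and fixed $V$, the Lipschitz constant is $O(E^{3/4})$ at all large energies satisfying \eqref{direig}. The bound $O(E)$ of \cite[Remark 6.4]{NS} requires $\Phi-\Phi_0$ to be small.
\item It is conjectured at the end of \cite{NS} that the kernel of $\Phi-\Phi_0$ stays bounded in $L^2$ along some sequence $E_j\to\infty$. This is false for every bounded $V\ne0$.
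\end{itemize}
Section \ref{secsharp} shows that the exponents in the first two items, the factor $E^{d/4}$ and the condition $M\le c_0\sqrt E$ cannot be improved.

Our algorithms are not those of \cite{NS}, and we prove nothing new about the Riemann--Hilbert method. As in \cite{N5}, we repeatedly subtract from the data the non-linear part of the amplitude of the current approximation. Each step requires one direct problem and one convex projection. The new ingredient is Proposition \ref{key}, which makes this iteration a contraction at all visible frequencies. It uses the gain of half a derivative known from bilinear estimates for the Schr\"odinger equation \cite{OT}, whose Hilbert--Schmidt form appears in \cite{CHP}. We do not obtain the rate $E^{-s/2}$ for $d\ge5$, and we do not claim that the exponent $3/4$ is optimal.

\section{Function spaces and the scattering operator}
We write $\ka=\sqrt E$, $\Sp=S^{d-1}$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\widehat V(p)=\int e^{-ipx}V\,dx$. Matrices carry the operator norm in $L^\infty$ and in the space $\A$ below, and the Frobenius norm elsewhere. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, that is, the $L^2$ norm of the kernel. Unless we say otherwise, constants depend only on $d$ and on the filter $\chi$ of Section \ref{secalg}.

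A \emph{weight} is a function $w=\sum a_Q1_Q$, summed over dyadic cubes $Q$ of side $\ell(Q)$, with $a_Q\ge0$ and $[w]:=\sum a_Q\ell(Q)<\infty$. The space $\A$ is defined by the norm
\[
\|V\|_\A=\inf\{[w]:\ |V|\le w\text{ a.e.}\}.
\]
This is a form of the Choquet integral of $|V|$ with respect to one-dimensional Hausdorff content. We shall often use
\begin{equation}\label{riesz}
\sup_x\int w(y)|x-y|^{1-d}dy\le C[w].
\end{equation}

\begin{lem}\label{lemA}
\textup{(a)} Closed balls of $\A$ are closed under convergence in $L^1_{\rm loc}$, and $\|\varphi*V\|_\A\le2^d\|\varphi\|_{L^1}\|V\|_\A$ for scalar $\varphi$.

\textup{(b)} We have $\|V\|_\A\le C_\rho\|\langle x\rangle^\rho V\|_{L^\infty}$ for $\rho>1$, and $\|V\|_\A\le C\|V\|_{W^{d,1}}$. If $d=2$ and $V\in BV$, then $\|V\|_\A\le C\int|\nabla V|$.
\end{lem}
\begin{proof}
(a) Let $V_j\to V$ in $L^1_{\rm loc}$, $|V_j|\le w_j$ and $[w_j]\le M+1/j$. Along a subsequence, the families $(a^{(j)}_Q\ell(Q))_Q$ converge weak-$*$ in $\ell^1$. The limit defines a weight $w$ with $[w]\le M$. If $\varphi\ge0$ is continuous with compact support, then $\ell(Q)^{-1}\int_Q\varphi\to0$ as $Q$ leaves finite sets. Hence $\int|V|\varphi\le\lim\int w_j\varphi=\int w\varphi$, and $|V|\le w$. It follows that Minkowski's integral inequality holds in $\A$. The convolution bound results, since $2^d$ dyadic cubes of the same size cover any translate of a dyadic cube.

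(b) For the first bound, cover each ball $|x|<2^j$ by $2^d$ cubes. For the second, use $W^{d,1}(Q)\subset L^\infty(Q)$ on unit cubes. The third is the boxing inequality \cite{G}. Indeed, if $0\le u\in C_0^\infty(\R^2)$ and $t$ is a regular value, each closed curve in $\{u=t\}$ lies in a disc whose radius is its length. So $\|1_{\{u>t\}}\|_\A\le C\,\mathrm{length}\{u=t\}$. Integrate in $t$ by the coarea formula, and approximate $|V|$ by such $u$.
\end{proof}

Let $\HH\subset L^2$ be the Hilbert space with norm
\[
\|V\|_E^2=(2\pi)^{-d}\int|\widehat V(p)|^2\mu(|p|/\ka)\,dp,\qquad
\mu(r)=\begin{cases}1+r^{-1}+|r-2|^{-1/2},&d=2,\\ 1+r^{-1},&d\ge3.\end{cases}
\]
Thus $\|V\|_{L^2}\le\|V\|_E$. The H\"older and Hausdorff--Young inequalities on $|p|<3\ka$ give
\begin{equation}\label{HY}
\|V\|_E\le C_q\big(\ka^{d/q-d/2}\|V\|_{L^q}+\|V\|_{L^2}\big),\qquad1\le q<\tfrac{2d}{d+1}.
\end{equation}
The Cauchy--Schwarz inequality gives
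\begin{equation}\label{bern}
\|W\|_{L^\infty}\le C\ka^{d/2}\|W\|_E\qquad\text{if }\widehat W(p)=0\text{ for }|p|>2\ka .
\end{equation}

Put $Hg(x)=\int_\Sp e^{i\ka\theta x}g(\theta)\,d\theta$. In Section \ref{secest} we recall the proof of the following form of the Agmon--H\"ormander estimates \cite{AH}: for all weights $w,w'$,
\begin{equation}\label{AH}
\|w^{1/2}Rw'^{1/2}\|\le C\ka^{-1}([w][w'])^{1/2},\qquad\|w^{1/2}H\|\le C\ka^{(1-d)/2}[w]^{1/2}.
\end{equation}
If $|V|\le w$ and $[w]/\ka$ is small, the Born series therefore converges:
\begin{equation}\label{defT}
T_V=V-VRV+VRVRV-\dots=w^{1/2}t_Vw^{1/2},\qquad\|t_V\|\le2 .
\end{equation}
We define operators on $L^2(\Sp,\C^n)$ by
\[
F(V)=H^*T_VH,\qquad N(V)=F(V)-H^*VH .
\]
For integrable $V$, \eqref{deff} shows that $F(V)$ has kernel $(2\pi)^df(\ka\theta,\ka\omega)$, where $\omega$ is the output variable. We regard $F(V)$ as the data of Problem 2. The kernel of $H^*VH$ is $\widehat V(\ka(\omega-\theta))$. Polar coordinates give
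\begin{equation}\label{jac}
\begin{gathered}
\iint h(\ka(\omega-\theta))\,d\omega\,d\theta=\ka^{-d}\int_{|p|<2\ka}h(p)J(|p|/\ka)\,dp,\\
J(r)=|S^{d-2}|\,r^{-1}(1-r^2/4)^{(d-3)/2}.
\end{gathered}
\end{equation}
Since $J\le C\mu$, we have
\begin{equation}\label{born}
\|H^*VH\|_\HS\le C\ka^{-d/2}\|V\|_E .
\end{equation}

\section{Reconstruction algorithms}\label{secalg}
Fix a filter $\chi$ of one of two kinds. A \emph{smooth filter} is a function $\chi\in C_0^\infty([0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. The \emph{sharp filter} is $\chi=1_{[0,2)}$, and is allowed when $d=2,3$. In both cases $\mu\le CJ$ where $\chi\neq0$. Define $V_\chi$ by $\widehat{V_\chi}(p)=\chi(|p|/\ka)\widehat V(p)$.

The linearised problem is inverted by filtered backpropagation \cite{De}:
\[
BF(x)=\Big(\frac\ka{2\pi}\Big)^d\iint e^{i\ka(\omega-\theta)x}\,\frac{\chi(|\omega-\theta|)}{J(|\omega-\theta|)}\,F(\omega,\theta)\,d\omega\,d\theta .
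\]
By \eqref{jac}, $\widehat{BF}(p)$ is $\chi(|p|/\ka)$ times the average of $F$ over the set $\ka(\omega-\theta)=p$. With Jensen's inequality this yields
\begin{equation}\label{estB}
B(H^*VH)=V_\chi,\qquad\|BF\|_E\le C\ka^{d/2}\|F\|_\HS .
\end{equation}
Given $M>0$, let
\[
K=\{U\in\HH:\ \|U\|_\A\le M\}.
\]
This set is convex, and it is closed in $\HH$ by Lemma \ref{lemA}. The nearest-point projection $\Pi:\HH\to K$ is therefore well defined and $1$-Lipschitz.

Problem 2 is solved by Algorithm 2. Problem 1 is solved by Algorithm 1 followed by Algorithm 2.

\begin{algo}[$\Phi(E)\longrightarrow F$]
Let $d=2$, and let $\Lambda'$ be a measurement of $\Lambda=\Phi(E)-\Phi_0(E)$. Let $H_\partial g=Hg|_{\partial D}$, and let $S$ be the operator on $L^2(\partial D)$ with the same kernel as $R$. Put
\begin{equation}\label{alg1}
F'=H_\partial^*\Lambda'(1+S\Lambda')^{-1}H_\partial .
\end{equation}
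This is the boundary integral equation method of \cite{N1}.
\end{algo}

\begin{algo}[$F\longrightarrow\Va$]
Given a kernel $F'\in L^2(\Sp\times\Sp)$, put
\begin{equation}\label{alg2}
W_0=0,\qquad W_{j+1}=B\big(F'-N(\Pi W_j)\big),\qquad\Va=\Va(F')=\lim_{j\to\infty}W_j .
\end{equation}
\end{algo}

\section{Estimates for the non-linear part of the amplitude}\label{secest}
\begin{prop}\label{key}
There is $c_1>0$ such that, if $\|U\|_\A,\|V\|_\A\le M\le c_1\ka$, then
\begin{align}
\|N(V)-N(U)\|&\le CM\ka^{-d}\|V-U\|_\A,\label{keyop}\\
\|N(V)-N(U)\|_\HS&\le CM\ka^{-1-d/2}\|V-U\|_E.\label{keyHS}
\end{align}
\end{prop}

Replacing $V$ by $\ka^{-2}V(\cdot/\ka)$ multiplies $[w]$ by $\ka^{-1}$, $\|V\|_E$ by $\ka^{d/2-2}$ and $F$ by $\ka^{d-2}$. Below we never use that cubes are dyadic. So we assume $\ka=1$ throughout this section. The letters $Q,Q'$ denote arbitrary cubes, of sides $\ell,\ell'$.

\subsection{Decomposition of the resolvent}
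Choose finitely many $\sigma_\alpha\in C_0^\infty(\R^d)$, each supported within distance $1/20$ of a point $\theta_\alpha\in\Sp$, whose sum is even and equals $1$ near $\Sp$. Put
\[
R_\alpha=R\sigma_\alpha(D),\qquad R_\sharp=\sum_\alpha R_\alpha,\qquad R_\flat=R-R_\sharp,\qquad H_\alpha g=H(\sigma_\alpha g).
\]
The symbol of $R_\flat$ is $O(\langle\xi\rangle^{-2})$. The kernel of $R$ is $O(|x|^{(1-d)/2}+|x|^{1-d})$, and hence that of $R_\sharp$ is $O(\langle x\rangle^{(1-d)/2})$.

Take orthogonal coordinates $x=(t,y)\in\R\times\R^{d-1}$, with dual variables $(\tau,\eta)$, in which the $t$-component of $\pm\theta_\alpha$ is at least $1/\sqrt2$. Then $|\eta|<0.8$ and $\pm\tau>0.6$ on the support of $\sigma_\alpha$. Let $\lambda(\eta)=\sqrt{1-|\eta|^2}$. Let $\beta(\eta)$ be smooth, supported in $|\eta|<0.9$ and equal to $1$ for $|\eta|\le0.8$, with $0\le\beta\le1$. Define
\begin{gather*}
Z(t)=e^{it\lambda(D_y)}\beta(D_y),\qquad(\Gamma_0h)(t)=Z(t)h,\\
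(\Gamma_\pm g)(t)=i\int_{\pm(t-s)>0}Z(|t-s|)g(s)\,ds .
\end{gather*}
The symbol of $\Gamma_\pm$ is $\beta(\eta)(\pm\tau-\lambda(\eta)-i0)^{-1}$. Therefore
\begin{equation}\label{factor}
R_\alpha=b_\alpha(D)\Gamma_\pm=\Gamma_\pm b_\alpha(D),\qquad b_\alpha=\frac{\sigma_\alpha}{\pm\tau+\lambda}\in C_0^\infty .
\end{equation}
When the sign is $+$, we also have $H_\alpha g=\Gamma_0h$, where $g\mapsto h$ is bounded from $L^2(\Sp)$ to $L^2(\R^{d-1})$.

The operators $b_\alpha(D)$ and $\beta(D_y)$ are integrals of translations against finite measures. Our estimates are uniform in the position of the cubes. By Minkowski's inequality, these operators may thus be dropped when they stand next to $1_Q$ or $1_{Q'}$.

\begin{proof}[Proof of \eqref{AH}]
We have $\|Z(t)\|\le1$, and $Q$ projects to an interval of length at most $\sqrt d\,\ell$ on the $t$-axis. Hence $\|1_Q\Gamma_\pm1_{Q'}\|\le C(\ell\ell')^{1/2}$ and $\|1_Q\Gamma_0\|\le C\ell^{1/2}$. These bounds pass to $R_\sharp$ and $H$. Next, the H\"older and Sobolev inequalities give
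\begin{equation}\label{sob}
\|u\|_{L^2(Q)}\le\ell^{1/2}\|u\|_{L^{2d/(d-1)}}\le C\ell^{1/2}\|u\|_{\dot H^{1/2}} .
\end{equation}
So $\|1_QR_\flat1_{Q'}\|\le C(\ell\ell')^{1/2}$ and $\|1_QR_\flat\|\le C\ell^{1/2}$. Finally, for any operator $A$,
\begin{equation}\label{sum}
\|w^{1/2}Aw'^{1/2}\|^2\le\sum_{Q,Q'}a_Qa'_{Q'}\|1_QA1_{Q'}\|^2 ,
\end{equation}
because $g\mapsto(a_Q^{1/2}1_Qg)_Q$ has the same modulus as multiplication by $w^{1/2}$. The same inequality holds for Hilbert--Schmidt norms, and with a weight on one side only. This proves \eqref{AH}, and also
\begin{equation}\label{flat}
\|w^{1/2}R_\flat\|+\|R_\flat w^{1/2}\|\le C[w]^{1/2}.\qedhere
\end{equation}
\end{proof}

\subsection{The Hilbert--Schmidt estimate}
The point of the next lemma is that its right-hand sides require no localisation of $v$.

\begin{lem}\label{lemHS}
For $v\in\A\cap\HH$ and $\ka=1$,
\[
\|1_QR_\sharp vR_\sharp1_{Q'}\|_\HS\le C(\ell\ell')^{1/2}\|v\|_E,\qquad
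\|1_QR_\sharp vH\|_\HS\le C\ell^{1/2}\|v\|_E .
\]
\end{lem}

\begin{proof}
\emph{Step 1: reductions.} Arguing entry by entry, we may take $v$ scalar. We may also take $v$ in the Schwartz class. To see this, let $v_j$ be a mollification of $v$ at scale $1/j$, multiplied by $\varphi(x/j)$, where $\varphi(0)=1$ and $\widehat\varphi\in C_0^\infty$. The average of $\mu(|p|)$ over a ball of radius at most $1$ is bounded by $C$ times its value at the centre. Hence $\|v_j\|_E\le C\|v\|_E$ for large $j$. By \eqref{riesz}, $v_j\to v$ in $L^1(\langle x\rangle^{1-d}dx)$. The functions $R_\sharp1_Qg$, and $Hg$ for smooth $g$, are $O(\langle x\rangle^{(1-d)/2})$. So the matrix elements of our operators converge on dense sets, and the bounds pass to the limit.

Fix two indices $\alpha,\alpha'$. Let the $t$-axis bisect the smaller angle between the lines $\R\theta_\alpha$ and $\R\theta_{\alpha'}$, and orient it so that $\theta_{\alpha'}$ has sign $+$. By \eqref{factor}, it suffices to estimate $1_Q\Gamma_\pm v\Gamma_+1_{Q'}$ and $1_Q\Gamma_\pm v\Gamma_0$.

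The operator $\Gamma_\pm v\Gamma_+$ has the operator-valued kernel
\[
\mathcal K(t,t')=-\int_LZ(|t-s|)\,v(s,\cdot)\,Z(s-t')\,ds,\qquad L=\{s>t':\ \pm(t-s)>0\}.
\]
For $\Gamma_\pm v\Gamma_0$ the formula is the same up to a factor $i$, with $t'=0$ and $L=\{s:\pm(t-s)>0\}$. Let $\tilde v(s,\zeta)$ be the Fourier transform of $v$ in $y$. By Plancherel's theorem in $y$,
\begin{equation}\label{Kt}
\|\mathcal K(t,t')\|^2_\HS\le C\int\!\!\int_{\Sigma_\zeta}\Big|\int_L\tilde v(s,\zeta)e^{-is\Omega_\pm}ds\Big|^2d\eta\,d\zeta,
\end{equation}
where
\[
\Omega_\pm=\pm\lambda(\eta+\zeta)-\lambda(\eta),\qquad\Sigma_\zeta=\{\eta:\ |\eta|<0.9,\ |\eta+\zeta|<0.9\}.
\]
A bound $C\|v\|_E^2$ for \eqref{Kt}, uniform in $t,t'$, would give the lemma after integration over the projections of the cubes. Note that $\Sigma_\zeta$ is convex and that the Hessian of $\lambda$ is at most $-I$.

\emph{Step 2: the sign $-$.} The function $\Omega_-$ of $\eta$ has Hessian at least $2I$. It attains its minimum $\tau_\zeta=-\sqrt{4-|\zeta|^2}$ at $\eta=-\zeta/2$. Along rays from that point,
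\[
\partial_r\Omega_-\ge2r,\qquad\partial_r\Omega_-\ge2(\Omega_--\tau_\zeta)^{1/2}.
\]
If $d\ge3$, the first inequality and polar coordinates give $\int_{\Sigma_\zeta}|h(\Omega_-)|^2d\eta\le C\int|h|^2d\tau$. Then \eqref{Kt} is at most $C\|v\|_{L^2}^2$.

If $d=2$, the second inequality gives
\[
\int_{\Sigma_\zeta}|h(\Omega_-)|^2d\eta\le\int|h(\tau)|^2|\tau-\tau_\zeta|^{-1/2}d\tau .
\]
The Hilbert transform is bounded on $L^2(\R,|\tau|^{-1/2}d\tau)$, see \cite{HMW}. On the Fourier side, multiplication by $1_L(s)$ is a combination of the identity and a modulated Hilbert transform. So \eqref{Kt} is at most
\[
C\int_{|\zeta|<1.8}\int|\widehat v(\tau,\zeta)|^2|\tau-\tau_\zeta|^{-1/2}d\tau\,d\zeta .
\]
The point $(\tau_\zeta,\zeta)$ lies on the circle of radius $2$. Thus $|\tau-\tau_\zeta|\ge\big||p|-2\big|$ for $p=(\tau,\zeta)$, and the last integral is at most $C\|v\|^2_E$.

\emph{Step 3: the sign $+$.} On $\Sigma_\zeta$ we have $|\Omega_+|\le C|\zeta|$, and the derivative of $\Omega_+$ with respect to $\eta$ in the direction $\zeta/|\zeta|$ is at most $-|\zeta|$. Hence
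\begin{equation}\label{forw}
\int_{\Sigma_\zeta}|h(\Omega_+)|^2d\eta\le C|\zeta|^{-1}\int|h|^2d\tau .
\end{equation}
The factor $|\zeta|^{-1}$ is larger than $|p|^{-1}$, so we first integrate by parts. Write $v=\partial_tv_1+v_2$, where $v_1=\partial_t\Delta^{-1}v$ and $v_2=\Delta_y\Delta^{-1}v$. Then
\[
|\widehat v_1|\le|\widehat v|/|p|,\qquad|\widehat v_2|\le|\zeta||\widehat v|/|p| .
\]
For $\zeta\ne0$, both $\tilde v_1$ and $\tilde v_2$ are Schwartz functions of $s$, and
\[
\int_L\tilde ve^{-is\Omega_+}ds=\big[\tilde v_1e^{-is\Omega_+}\big]_{\partial L}+\int_L(\tilde v_2+i\Omega_+\tilde v_1)e^{-is\Omega_+}ds .
\]
By \eqref{forw} and Plancherel's theorem in $s$, the last integral contributes to \eqref{Kt} at most
\[
C\int|\zeta|^{-1}\big(|\widehat v_2|^2+|\zeta|^2|\widehat v_1|^2\big)dp\le C\int\frac{|\widehat v|^2}{|p|}dp\le C\|v\|_E^2 .
\]
We estimate the boundary terms directly. Up to constant factors they are the operators
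\[
\beta(D_y)v_1\Gamma_+,\qquad\Gamma_+v_1\beta(D_y),\qquad\beta(D_y)v_1\Gamma_0 ,
\]
and $\beta(D_y)$ may be dropped. The kernel of $Z(t)$ is a convolution kernel with $L^2$ norm at most $C$. So each row and each column of the kernel of $\Gamma_+$ has norm at most $C\ell^{1/2}$ in $L^2(Q)$, and each row of the kernel of $\Gamma_0$ has $L^2$ norm at most $C$. By \eqref{sob}, $\|v_1\|_{L^2(Q)}\le C\ell^{1/2}\|v\|_E$. Consequently $1_Qv_1\Gamma_+1_{Q'}$ and $1_Q\Gamma_+v_11_{Q'}$ have Hilbert--Schmidt norm at most $C(\ell\ell')^{1/2}\|v\|_E$, and $\|1_Qv_1\Gamma_0\|_\HS\le C\ell^{1/2}\|v\|_E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose a weight $w\ge|U|,|V|$ with $[w]\le3M$, and put $v=V-U$. The resolvent identity gives
\begin{equation}\label{resid}
F(V)-F(U)=(H^*-H^*T_VR)\,v\,(H-RT_UH).
\end{equation}
Thus $N(V)-N(U)$ is the sum of the three terms of \eqref{resid} that contain $R$. Applying \eqref{AH} and \eqref{defT} to $w$ and to a weight $w'\ge|v|$, we obtain \eqref{keyop}.

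For \eqref{keyHS}, write the right factor in \eqref{resid} as $\Psi=X+Y$ and the left factor as $\tilde X+\tilde Y$, where
\begin{align*}
X&=H-R_\sharp T_UH,&Y&=-R_\flat T_UH,\\
\tilde X&=H^*-H^*T_VR_\sharp,&\tilde Y&=-H^*T_VR_\flat .
\end{align*}
Up to the reflection $\theta\mapsto-\theta$, the operators $\tilde X,\tilde Y$ are the transposes of the operators $X,Y$ for the potential $V^t$. We have
\[
N(V)-N(U)=(\tilde XvX-H^*vH)+\tilde Yv\Psi+\tilde XvY .
\]
By Lemma \ref{lemHS}, transposition and \eqref{sum},
\[
\|w^{1/2}R_\sharp vH\|_\HS+\|H^*vR_\sharp w^{1/2}\|_\HS\le CM^{1/2}\|v\|_E,\qquad
\|w^{1/2}R_\sharp vR_\sharp w^{1/2}\|_\HS\le CM\|v\|_E .
\]
With \eqref{AH} and \eqref{defT}, this gives $\|\tilde XvX-H^*vH\|_\HS\le C(M+M^2)\|v\|_E$.

By \eqref{flat}, $\|Y\|+\|\tilde Y\|\le CM$ as operators between unweighted $L^2$ spaces. It remains to prove that $\|v\Psi\|_\HS+\|\tilde Xv\|_\HS\le C\|v\|_{L^2}$. This follows, using transposition for the second term, from
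\begin{equation}\label{sup}
\|\Psi g\|_{L^\infty}+\|Xg\|_{L^\infty}\le C\|g\|_{L^2(\Sp)} .
\end{equation}
To prove \eqref{sup}, note that the kernel bounds, the Cauchy--Schwarz inequality and \eqref{riesz} give
\[
\|RUu\|_{L^\infty}+\|R_\sharp Uu\|_{L^\infty}\le CM^{1/2}\|w^{1/2}u\|_{L^2}+CM\|u\|_{L^\infty}.
\]
The functions $u_j=(-RU)^jHg$ satisfy $\|w^{1/2}u_j\|_{L^2}\le C(CM)^jM^{1/2}\|g\|$ by \eqref{AH}. By induction, $\|u_j\|_{L^\infty}\le C(C'M)^j\|g\|$. Since $\Psi g=\sum u_j$ and $Xg=Hg-R_\sharp U\Psi g$, estimate \eqref{sup} holds when $c_1$ is small.
\end{proof}

\section{Stability and convergence of Algorithms 1 and 2}\label{secmain}
\begin{theo}[Stability and accuracy of Algorithm 2]\label{theo1}
There is $c_0>0$ such that the following holds whenever $0<M\le c_0\sqrt E$.

\textup{(a)} For every $F'\in L^2$, the iteration \eqref{alg2} converges in $\HH$, geometrically with ratio $CM/\sqrt E\le1/2$. For all $F',F''\in L^2$,
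\[
\|\Va(F')-\Va(F'')\|_E\le CE^{d/4}\|F'-F''\|_\HS .
\]

\textup{(b)} If $V\in K$, then $F(V)\in L^2$, and \eqref{main} holds with $\delta=\|F'-F(V)\|_\HS$.

\textup{(c)} If $U,V\in K$ and $v=V-U$, then
\begin{equation}\label{stab}
\|v_\chi\|_E\le CE^{d/4}\|F(V)-F(U)\|_\HS+C\frac M{\sqrt E}\|v-v_\chi\|_E .
\end{equation}
The three estimates also hold with the $L^\infty$ norm on the left, after multiplying their right-hand sides by $CE^{d/4}$.
\end{theo}

For $d=2$ the Lipschitz constant in the uniform norm is thus $CE$, as in \cite[Remark 6.5]{NS}, but now for data errors of any size. The next theorem gives a finer uniform estimate.

\begin{theo}[Uniform accuracy of Algorithm 2]\label{theo2}
Let $\chi$ be smooth, $M\le c_0\sqrt E$ and $V,V_\chi\in K$. With $\delta=\|F'-F(V)\|_\HS$,
\[
\|\Va-V_\chi\|_{L^\infty}\le CM\|V-V_\chi\|_\A+CM^2E^{d/4-1}\|V-V_\chi\|_E+CE^{d/2}\delta .
\]
\end{theo}

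By Lemma \ref{lemA}, the condition $V,V_\chi\in K$ holds for $V\in\A\cap\HH$ as soon as $M\ge C\|V\|_\A$. Below, $C^s$ denotes the H\"older space of bounded functions, with $C^s=C^{s-1,1}$ for integer $s$.

\begin{cor}[Rates of convergence]\label{cor}
Fix $V$ and $M\ge C\|V\|_\A$, take exact data, and let $E\to\infty$. Let the filter be smooth in \textup{(i)} and \textup{(ii)}, and of either kind in \textup{(iii)} and \textup{(iv)}.
\begin{enumerate}
\item[(i)] If $V\in W^{m,1}(\R^d)$ and $m\ge d$, then
\[
\|\Va-V_\chi\|_{L^\infty}=O(E^{-(m-d+1)/2}),\qquad\|\Va-V\|_{L^\infty}=o(E^{-(m-d)/2}).
\]
\item[(ii)] If $d\le4$ and $\langle x\rangle^\rho V\in C^s$ for some $s>0$ and $\rho>(d+1)/2$, then
\[
\|\Va-V\|_{L^\infty}=O(E^{-s/2}).
\]
\item[(iii)] If $V\in BV(\R^2)$, then $\|\Va-V_\chi\|_{L^2}=O(E^{-1/2})$. If $V$ is also bounded, then $\|\Va-V\|_{L^2}=O(E^{-1/4})$.
\item[(iv)] If $V\in\A\cap L^1\cap L^2$, then $\|\Va-V\|_{L^2}\to0$.
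\end{enumerate}
\end{cor}

The last two theorems concern Problem 1. Recall that $\Lambda=\Phi(E)-\Phi_0(E)$.

\begin{theo}[Stability of Algorithm 1]\label{theo3}
Let $d=2$. There are $c_D,\delta_D,C_D>0$, depending only on $D$, with the following property. Suppose that $E\ge1$ satisfies \eqref{direig}, that $V=0$ outside $D$, and that $\|V\|_{L^\infty}\le c_D\sqrt E$. If $\|\Lambda'-\Lambda\|_\HS\le\delta_D$, then \eqref{alg1} is well defined and
\[
\|F'-F(V)\|_\HS\le C_D\big(E^{-1/4}+E^{-1}\|V\|^2_{L^\infty}\big)\|\Lambda'-\Lambda\|_\HS .
\]
\end{theo}

Consequently Theorems \ref{theo1}, \ref{theo2} and Corollary \ref{cor} apply to Problem 1. An error $\Lambda'-\Lambda$ changes $\Va$ in the uniform norm by at most $C(E^{3/4}+\|V\|_{L^\infty}^2)\|\Lambda'-\Lambda\|_\HS$, with $C=C(D,\chi)$. This holds however close $E$ is to the Dirichlet spectrum.

\begin{theo}[Failure of the high-energy conjecture]\label{theo4}
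Let $d=2$, and let $V\ne0$ be bounded and vanish outside $D$. There is $c=c(V,D,n)>0$ such that
\[
\|\Phi(E)-\Phi_0(E)\|_\HS\ge cE^{1/4}
\]
for all sufficiently large $E$ satisfying \eqref{direig}.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo1}]
By \eqref{estB} and \eqref{keyHS},
\begin{equation}\label{contr}
\|B(N(V)-N(U))\|_E\le\epsilon\|V-U\|_E\quad\text{for }U,V\in K,\qquad\epsilon=CM/\ka .
\end{equation}
Choose $c_0\le c_1$ so that $\epsilon\le1/2$. Since $\Pi$ is $1$-Lipschitz, $W\mapsto B(F'-N(\Pi W))$ is a contraction of $\HH$. Its fixed point depends on $F'$ as stated in (a), by \eqref{estB}.

Let $V\in K$. Then $F(V)\in L^2$ by \eqref{born} and by \eqref{keyHS} with $U=0$. Put $U_*=\Pi\Va$. Since $BF(V)=V_\chi+BN(V)$,
\begin{equation}\label{err}
\Va-V_\chi=B(N(V)-N(U_*))+B(F'-F(V)).
\end{equation}
As $\Pi V=V$, we have $\|U_*-V\|_E\le\|\Va-V_\chi\|_E+\|V-V_\chi\|_E$. Insert this in \eqref{err}, use \eqref{contr}, and absorb the term $\epsilon\|\Va-V_\chi\|_E$. This proves (b). Part (c) follows in the same way from
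\[
v_\chi=B(F(V)-F(U))-B(N(V)-N(U)).
\]
The uniform bounds follow from \eqref{bern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We first show that, for a smooth filter,
\begin{equation}\label{trace}
\|BF\|_{L^\infty}\le C\ka^d\|F\|,
\end{equation}
with the operator norm on the right. We have $(\chi/J)(|\omega-\theta|)=|\omega-\theta|\,b(\omega,\theta)$ with $b$ smooth. Moreover
\[
|\omega-\theta|=c\int_\Sp\int_{-1}^1\big(1_{\xi\omega>s}-1_{\xi\theta>s}\big)^2ds\,d\xi .
\]
Expand the square, and write $b$ as a Fourier integral. This represents $(\chi/J)(|\omega-\theta|)$ as an integral, against a finite measure, of products $g_1(\omega)g_2(\theta)$ with $|g_1|,|g_2|\le1$. Each product contributes to $BF(x)$ a matrix of norm at most $C\ka^d\|F\|$. This gives \eqref{trace}.

Now put $r=V-V_\chi$ and split \eqref{err} as
\[
\Va-V_\chi=B(N(V)-N(V_\chi))+\big[B(N(V_\chi)-N(U_*))+B(F'-F(V))\big].
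\]
By \eqref{trace} and \eqref{keyop}, the first term is bounded by $CM\|r\|_\A$. Since $V_\chi\in K$, Theorem \ref{theo1}(b) gives
\[
\|U_*-V_\chi\|_E\le\|\Va-V_\chi\|_E\le C\epsilon\|r\|_E+C\ka^{d/2}\delta .
\]
By \eqref{contr}, the bracket has norm at most $C\epsilon^2\|r\|_E+C\ka^{d/2}\delta$ in $\HH$. Apply \eqref{bern} to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case $V\in\A\cap\HH$, by Lemma \ref{lemA} and \eqref{HY}. Put $r=V-V_\chi$, so that $\widehat r=0$ for $|p|\le\ka$. In particular $\|r\|_E\le C\|r\|_{L^2}$ when $d\ge3$. In this proof constants may depend on $V$ and $M$.

(i) Since $\widehat V=O(|p|^{-m})$, we have $\|r\|_E\le C\ka^{d/2-m}$. Theorem \ref{theo1} gives the first estimate. If $m>d$, then $\widehat V=o(|p|^{-m})$ by the Riemann--Lebesgue lemma, so $\|r\|_{L^\infty}=o(\ka^{d-m})$. If $m=d$, then $V$ is bounded and uniformly continuous, so $\|r\|_{L^\infty}\to0$.

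(ii) The convolution kernel of $V\mapsto V_\chi$ is a rescaled Schwartz function with integral $1$ and vanishing higher moments. Taylor's formula gives $|r(x)|\le C\ka^{-s}\langle x\rangle^{-\rho}$. Hence $\|r\|_\A\le C\ka^{-s}$. Also $\|r\|_E\le C\ka^{-s}$ if $d=3,4$, and $\|r\|_E\le C\ka^{1-s}$ if $d=2$, by \eqref{HY}. Apply Theorem \ref{theo2}.

(iii) Here $V\in L^2$ and $\widehat V=O(|p|^{-1})$, so $\|r\|_E\le C$. Apply \eqref{main}. If $V$ is bounded, then $\|V(\cdot+h)-V\|_{L^2}^2\le C|h|$, which gives $\|r\|_{L^2}\le C\ka^{-1/2}$.

(iv) We have $\|r\|_{L^2}\to0$ and $\|r\|_E=o(\ka)$. For $d=2$ the latter follows from $\|r\|_E\le\|V\|_E$ and \eqref{HY} with some $q>1$. Apply \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Restrict $R$, $H$ and $T=T_V$ to $D$. By \eqref{AH}, $\|T\|\le2\|V\|_{L^\infty}$ when $c_D$ is small. Let $R_D$ be the Dirichlet resolvent of $-\Delta-E$ in $D$, and let $P:L^2(\partial D)\to L^2(D)$ be the Poisson operator of this equation. Put $T_D=V(1+R_DV)^{-1}$ and $R_\partial g=Rg|_{\partial D}$. Green's formula and uniqueness for the Dirichlet problem give
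\[
\Lambda=P^*T_DP,\qquad H=PH_\partial,\qquad R_\partial^t=PS,\qquad R_\partial=SP^*,\qquad R-R_D=PSP^*.
\]
Put $G=P^*TP$. The identity $T_D-T=T(R-R_D)T_D=T_D(R-R_D)T$ yields $\Lambda-G=GS\Lambda=\Lambda SG$. Therefore
\[
(1+S\Lambda)^{-1}=1-SG,\qquad(1+\Lambda S)^{-1}=1-GS,\qquad\Lambda(1+S\Lambda)^{-1}=G .
\]
In particular \eqref{alg1} returns $H_\partial^*GH_\partial=F(V)$ when $\Lambda'=\Lambda$. We also obtain
\begin{align*}
S_V&:=(1+S\Lambda)^{-1}S=S-R_\partial TR_\partial^t,\\
\Psi_\partial&:=(1+S\Lambda)^{-1}H_\partial=H_\partial-R_\partial TH,\\
\tilde\Psi_\partial&:=H_\partial^*(1+\Lambda S)^{-1}=H_\partial^*-H^*TR_\partial^t .
\end{align*}
The right-hand sides no longer involve the Dirichlet problem.

The kernels of $R$ and $HH^*$ are $O((\ka|x-y|)^{-1/2})$. By Schur's test, $\|S\|+\|H_\partial\|^2\le C_D\ka^{-1/2}$. The scalar kernel of $R_\partial$ has $L^2$ norm at most $C_D\ka^{-1/2}$, and $\|1_DH\|\le C_D\ka^{-1/2}$ by \eqref{AH}. Hence
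\[
\|S_V\|\le C_D,\qquad\|\Psi_\partial\|+\|\tilde\Psi_\partial\|\le C_D\big(\ka^{-1/4}+\ka^{-1}\|V\|_{L^\infty}\big).
\]
Let $\Theta=\Lambda'-\Lambda$. Then $1+S\Lambda'=(1+S\Lambda)(1+S_V\Theta)$ is invertible when $\delta_D$ is small, and
\[
F'-F(V)=H_\partial^*(1+\Lambda S)^{-1}\Theta(1+S\Lambda')^{-1}H_\partial=\tilde\Psi_\partial\,\Theta\,(1+S_V\Theta)^{-1}\Psi_\partial .
\]
The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
Constants may now depend on $V$, $D$ and $n$. Put $F=F(V)$. By \eqref{AH}, $\|F\|\le C\ka^{-1}$. By \eqref{jac},
\[
\|H^*VH\|^2_\HS\ge\frac2\ka\int_{|p|<2\ka}\frac{|\widehat V(p)|^2}{|p|}dp\ge\frac c\ka .
\]
By \eqref{keyHS} and \eqref{HY}, $\|N(V)\|_\HS\le C\ka^{-1}$. So $\|F\|_\HS^2\ge c/\ka$ for large $\ka$.

The previous proof shows that $F=H_\partial^*\Lambda\Psi_\partial$ and $\|H_\partial\|_\HS+\|\Psi_\partial\|_\HS\le C$. For each $j\ge1$, both $H_\partial$ and $\Psi_\partial$ are thus within $Cj^{-1/2}$, in operator norm, of operators of rank at most $j$. Hence $F=F_1+F_2$, where $F_1$ has rank at most $2j$ and $\|F_2\|_\HS\le Cj^{-1}\|\Lambda\|_\HS$. On the other hand, restricting to the kernel of $F_1$ gives
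\[
\|F_2\|^2_\HS\ge\|F\|_\HS^2-2j\|F\|^2\ge c\ka^{-1}-Cj\ka^{-2}.
\]
Take $j=\lfloor c'\ka\rfloor$ with $c'$ small. Then $\|\Lambda\|_\HS\ge cj\ka^{-1/2}\ge c\ka^{1/2}$.
\end{proof}

\section{Sharpness}\label{secsharp}
The examples below are scalar and complex-valued.

\subsection{The rates}
Let $\widehat\varphi\in C_0^\infty(\{p_1>2\})$ with $\varphi(0)=1$, and let $V=a\varphi(\ka x)$ with $0<a\le1$ and $\ka$ large. Then $VHg$ is a Schwartz function with compact spectrum in $\{\xi_1>\ka\}$. This property is preserved by $R$ and by $V$, and $H^*$ annihilates such functions. Hence $F(V)=0=F(0)$. This mechanism of invisibility is due to Loran and Mostafazadeh \cite{LM}; real transparent potentials were constructed in \cite{GN}.

Every reconstruction method therefore has uniform error at least $a/2$ on one of the potentials $0$ and $V$. For $a=\ka^{d-m}$ the potentials $V$ are bounded in $W^{m,1}$. For $a=\ka^{-s}$ the functions $\langle x\rangle^\rho V$ are bounded in $C^s$. So the exponents $(m-d)/2$ and $s/2$ in Corollary \ref{cor} cannot be increased uniformly on bounded sets, even with exact data.

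Now multiply $V$ by a fixed cutoff equal to $1$ near the origin. This changes $V$ by $O(\ka^{-\infty})$ in $\A$ and in $\HH$. By \eqref{born} and \eqref{keyHS}, the new amplitude is $O(\ka^{-\infty})$ in $L^2$. The same lower bounds thus hold in Problem 2 for potentials with fixed compact support, for every method whose Lipschitz constant grows at most polynomially in $E$.

\subsection{The Lipschitz constant}
Take instead $\widehat\varphi\in C_0^\infty(\{1/2<|p|<1\})$ with $\varphi(0)=1$, and $V=a\varphi(\ka x)\in K$. Then $V=V_\chi$, so \eqref{main} shows that both $V$ and $0$ are reconstructed exactly. We have $\|V\|_{L^\infty}\ge a$ and $\|V\|_E\asymp a\ka^{-d/2}$, while $\|F(V)\|_\HS\le Ca\ka^{-d}$ by \eqref{born} and \eqref{keyHS}. The constants $E^{d/4}$ in $\HH$ and $E^{d/2}$ in $L^\infty$ are therefore of optimal order.

\subsection{The energy threshold}
We show that \eqref{stab} cannot hold with one constant $C$ for all values of $M/\ka$. Let $\mathcal O$ be the unit ball, and fix a real $\varphi\in C_0^\infty(\mathcal O)$, $\varphi\ne0$. For $A\ge1$ and $\ka\ge1$ put
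\[
U=-iA\ka1_{\mathcal O},\qquad V=U+\varphi .
\]
Their norms in $\A$ are $O(A\ka)$. Let $W$ be $U$ or $V$, and let $u+RWu=u_0$ in $\mathcal O$. Pair this equation with $Wu$ and take imaginary parts. Since $\operatorname{Im}R=c_d\ka^{d-2}HH^*$ with $c_d>0$,
\[
A\ka\|u\|^2_{L^2(\mathcal O)}+c_d\ka^{d-2}\|H^*Wu\|^2\le|\langle u_0,Wu\rangle| .
\]
By the Fredholm alternative the equation is uniquely solvable, so $F(U)$ and $F(V)$ are defined. For $u_0=Hg$ the inequality gives $\|u\|_{L^2(\mathcal O)}\le CA^{-1/2}\ka^{(1-d)/2}\|g\|$. For a plane wave $u_0$ it gives $\|u\|_{L^2(\mathcal O)}\le C$. The first bound, transposed, controls the operator norm of the left factor in \eqref{resid}. The second controls the Hilbert--Schmidt norm of the right factor. Thus
\[
\ka^{d/2}\|F(V)-F(U)\|_\HS\le CA^{-1/2}\ka^{1/2},
\]
with $C$ independent of $A$ and $\ka$. But $\|\varphi_\chi\|_E\ge c\ka^{1/2}$ for large $\ka$, and $\|\varphi-\varphi_\chi\|_E=O(\ka^{-\infty})$. Letting $\ka\to\infty$, we see that the constant in \eqref{stab} must be at least $cA^{1/2}$.

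\begin{thebibliography}{99}
\bibitem{AHN} A. D. Agaltsov, T. Hohage, R. G. Novikov, \emph{An iterative approach to monochromatic phaseless inverse scattering}, Inverse Problems 35 (2019); arXiv:1806.10845.
\bibitem{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.
\bibitem{BCR} J. A. Barcel\'o, C. Castro, J. M. Reyes, \emph{Numerical approximation of the potential in the two-dimensional inverse scattering problem}, Inverse Problems 32 (2016); arXiv:1507.07827.
\bibitem{CHP} T. Chen, Y. Hong, N. Pavlovi\'c, \emph{Global well-posedness of the NLS system for infinitely many fermions}, Arch. Ration. Mech. Anal. 224 (2017), 91--123.
\bibitem{De} A. J. Devaney, \emph{A filtered backpropagation algorithm for diffraction tomography}, Ultrasonic Imaging 4 (1982), 336--350.
\bibitem{GN} P. G. Grinevich, R. G. Novikov, \emph{Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials}, Comm. Math. Phys. 174 (1995), 409--446.
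\bibitem{G} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960), 229--239.
\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{KSZ} P.-Z. Kow, M. Salo, S. Zou, \emph{Increasing resolution and instability for linear inverse scattering problems}, J. Funct. Anal. (2025).
\bibitem{LST} T. Liimatainen, M. Salo, W. Trad, \emph{Improved stability of low Fourier modes in inverse problems for potentials}, arXiv:2608.20673.
\bibitem{LM} F. Loran, A. Mostafazadeh, \emph{Perfect broadband invisibility in isotropic media with gain and loss}, Opt. Lett. 42 (2017); arXiv:1705.00500.
\bibitem{N1} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.
\bibitem{N2} R. G. Novikov, \emph{Rapidly converging approximation in inverse quantum scattering in dimension 2}, Phys. Lett. A 238 (1998), 73--78.
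\bibitem{N3} R. G. Novikov, \emph{Approximate inverse quantum scattering at fixed energy in dimension 2}, Proc. Steklov Inst. Math. 225 (1999), 285--302.
\bibitem{N4} R. G. Novikov, \emph{The $\bar\partial$-approach to approximate inverse scattering at fixed energy in three dimensions}, Int. Math. Res. Pap. 2005, no. 6, 287--349.
\bibitem{N5} R. G. Novikov, \emph{An iterative approach to non-overdetermined inverse scattering at fixed energy}, Sb. Math. 206 (2015), 120--134.
\bibitem{NS} R. G. Novikov, M. Santacesaria, \emph{Monochromatic reconstruction algorithms for two-dimensional multi-channel inverse problems}, Int. Math. Res. Not. 2013, no. 6, 1205--1229; arXiv:1105.4086.
\bibitem{OT} T. Ozawa, Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations 11 (1998), 201--222.
\bibitem{S} M. Santacesaria, \emph{A H\"older-logarithmic stability estimate for an inverse problem in two dimensions}, J. Inverse Ill-Posed Probl. 23 (2015); arXiv:1306.0763.
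\end{thebibliography}
\end{document}
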